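\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\vopt}{v_{\mathrm{opt}}}
\newcommand{\fopt}{f_{\mathrm{opt}}}
\newcommand{\solver}{\texttt{AveragingSolver}}

\title{A Short Proof, by Averaging, that SDD Systems\\
Can Be Solved in Nearly-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelner, Orecchia, Sidford, and Zhu showed that electrical flows and solutions
of symmetric diagonally dominant (SDD) linear systems can be approximated in
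time $O(m\log^2 n\log\log n\log\eps^{-1})$. We give a shorter proof of their
theorem. Our algorithm takes stochastic gradient steps on the vertex voltages,
preconditioned by a low-stretch spanning tree, and averages the iterates. One
telescoping second-moment estimate proves convergence of both the voltages and
the flow. It gives the full running time directly, without a warm start,
rescaled graphs, a rounding lemma, or a random stopping time. Logarithmic word
size suffices, as it does in the original. The only result used without proof
is the construction of the tree, which the original proof also cites.
\end{abstract}

\section{Introduction}

Call a symmetric $n\times n$ matrix $A$ \emph{symmetric diagonally dominant}
(SDD) when every row satisfies $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$. The main
examples are graph Laplacians, whose linear systems describe electrical
networks and are a basic subroutine in scientific computing and graph
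algorithms. Spielman and Teng~\cite{ST04} discovered that SDD systems can be
solved approximately in time nearly linear in the number $m$ of nonzero
entries. Kelner, Orecchia, Sidford, and Zhu~\cite{KOSZ13} later obtained the
running time
\begin{equation}\label{eq:time}
  O\big(m\log^2 n\,\log\log n\,\log\eps^{-1}\big)
\end{equation}
from a single spanning tree and a data structure. The purpose of this paper is
to simplify the proof of that result.

\subsection{Previous Nearly Linear Time Algorithms}

The solver of~\cite{KOSZ13} routes the demands on a low-stretch tree and then
repeatedly corrects the flow around a random cycle. Its rate of convergence has
a short proof, but the analysis loses a polynomial factor at each end. The
initial flow may have far too much energy, and an accurate flow may induce much
less accurate voltages. The basic argument therefore gives $\log(n/\eps)$ in
place of $\log\eps^{-1}$. To reach~\eqref{eq:time}, Section~7 of~\cite{KOSZ13}
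removes the first loss by solving $O(\log^* n)$ rescaled problems in turn, and
the second by stopping at a random time.

Faster solvers are known, and they need more machinery. Lee and
Sidford~\cite{LS13} accelerate the cycle updates by means of estimate
sequences. The solvers of~\cite{KMP11,CKM14,JS21} combine recursive
preconditioning, partial elimination, and an accelerated iteration. Kyng and
Sachdeva~\cite{KS16} give a very simple elimination algorithm that needs no
tree. Its analysis rests on a matrix martingale inequality, and its running
time $O(m\log^3 n\log\eps^{-1})$ is weaker than~\eqref{eq:time}. Henzinger,
Jin, Peng, and Williamson~\cite{HJPW} study a counterpart of~\cite{KOSZ13} that
works with voltages, as we do. Their updates shift the voltages on one side of
a cut, and they reach time $m^{1+\delta}$, up to logarithmic factors, using
batching, sparsification, and recursion.

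\subsection{Our Results}

We prove the strongest form of the main theorem of~\cite{KOSZ13} (Theorem~7.4
in the arXiv version). In time~\eqref{eq:time} we compute both approximate
voltages and an exactly feasible flow of nearly minimum energy
(Theorem~\ref{thm:main}). We also recover the finite-precision guarantee.

The convergence proof is the calculation in Section~\ref{sec:convergence}. It
replaces the analysis of cycle updates, the bound on the initial energy, the
rounding of flows to voltages, and all of Section~7 of~\cite{KOSZ13}. It uses
no probability beyond the orthogonality of martingale increments. Two
ingredients of the original remain: the low-stretch tree of Abraham and
Neiman~\cite{AN12}, and a data structure based on tree separators, which we
construct in full.

\subsection{Overview of our approach}

There are two ways to measure the error of voltages $v$ for a Laplacian system
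$Lv=\chi$. One is the usual $\|v-\vopt\|_L^2$. The other, $\gap(v)$, is the
energy needed to route the residual demand $\chi-Lv$ on the tree. The gap is
the larger of the two, sometimes by a polynomial factor, and it also bounds the
excess energy of an explicit feasible flow. One round of our algorithm turns
$v$ into voltages $v'$ with
\[
  \E[\gap(v')]\le\tfrac14\|v-\vopt\|_L^2 .
\]
The smaller measure is on the right, so nothing is lost by starting from $v=0$.
The larger measure is on the left, so nothing is lost in reading off the flow
and the voltages. The inequality comes from averaging. The residual of the
average iterate is determined by the sum of the expected steps, and the sum of
the actual steps telescopes.

\paragraph{Sources of the ideas.}
A round is an epoch of the stochastic variance reduced gradient method of
Johnson and Zhang~\cite{JZ13}, run in the inner product of the tree.
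Preconditioned versions of that method appear in, for example,~\cite{GOS16}.
The telescoping identity for averaged iterates is a standard tool going back to
Polyak and Juditsky~\cite{PJ92}, and Bach~\cite{Bach14} uses it to bound
gradient norms. Sampling by stretch with an analysis in expectation comes
from~\cite{KOSZ13,CKM14}, and the algebraic meaning of stretch
from~\cite{SW09}. Edges are split into parallel copies in~\cite{KS16}. The flow
attached to $v$ and the formula for its gap are in~\cite{HJPW}. Our data
structure is the folklore one for sums of distances in a tree. Our contribution
is the observation that these tools give the displayed inequality, and that the
whole theorem follows from it.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices, $m$ edges, and
resistances $r_e>0$. Orient each edge arbitrarily, and for $e=(a,b)$ put
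$b_e=\mathbf 1_a-\mathbf 1_b\in\R^V$. Let $B$ be the matrix with rows
$b_e^\top$ and let $R=\mathrm{diag}(r_e)$. The \emph{Laplacian} is
\[
  L=B^\top R^{-1}B=\sum_{e\in E}b_eb_e^\top/r_e .
\]
For positive semidefinite $M$ we write $\|x\|_M^2=x^\top Mx$. A \emph{demand}
is a vector in $\R^V$ whose entries sum to zero. We fix a root $s\in V$, and
all \emph{voltage vectors} in $\R^V$ are normalized to vanish at $s$.

\subsection{Electrical Flow and Duality}

Fix a demand $\chi$. A flow $f\in\R^E$ is \emph{feasible} if $B^\top f=\chi$,
and its \emph{energy} is $\xi(f)=\|f\|_R^2$. Let $\vopt$ be the voltage vector
with $L\vopt=\chi$. It differs from $L^\dagger\chi$ by a constant vector, which
$\|\cdot\|_L$ ignores. The \emph{electrical flow} $\fopt=R^{-1}B\vopt$ is
feasible and has energy $\|\vopt\|_L^2$.

\begin{lemma}[Duality]\label{lem:duality}
For every feasible $f$ and every $v$ we have $\xi(f)\ge\xi(\fopt)$ and
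\[
  \|f-R^{-1}Bv\|_R^2=\big(\xi(f)-\xi(\fopt)\big)+\|v-\vopt\|_L^2 .
\]
\end{lemma}
\begin{proof}
Since $B^\top(f-\fopt)=0$, every $x\in\R^V$ satisfies
$\|f-\fopt+R^{-1}Bx\|_R^2=\|f-\fopt\|_R^2+\|x\|_L^2$. Taking $x=\vopt$ gives
$\xi(f)-\xi(\fopt)=\|f-\fopt\|_R^2$. Now take $x=\vopt-v$.
\end{proof}

\subsection{Spanning Trees}

Let $T$ be a spanning tree of $G$ with Laplacian $L_T$, and let $d(a,b)$ be the
total resistance of the tree path between $a$ and $b$. The \emph{stretch} of
$e=(a,b)$ is $\st(e)=d(a,b)/r_e$, and $\st(T)=\sum_{e\in E}\st(e)$.

\begin{theorem}[\cite{AN12}]\label{thm:tree}
A spanning tree with $\st(T)=O(m\log n\log\log n)$ can be found in time
$O(m\log n\log\log n)$.
\end{theorem}

A demand $y$ is met by exactly one flow $Fy$ supported on $T$. Across a tree
edge $e=(a,b)$ it sends $y(V_e)=\sum_{p\in V_e}y(p)$, where $V_e$ is the
component of $T-e$ containing $a$. Let $Zy$ be the voltage vector that induces
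this flow on the tree:
\begin{equation}\label{eq:Z}
  b_e^\top Zy=r_e\,y(V_e)\qquad\text{for all }e\in T .
\end{equation}
Both $Fy$ and $Zy$ are linear in $y$ and can be computed in $O(n)$ time by
traversing the tree. By construction $L_TZy=y$.

We give voltage vectors the inner product
$\langle x,x'\rangle_T=x^\top L_Tx'$, with norm $\|\cdot\|_T$. Then
$\xi(Fy)=\|Zy\|_T^2$, and
\begin{equation}\label{eq:facts}
  \langle x,Zy\rangle_T=x^\top y,\qquad
  \|x\|_T\le\|x\|_L,\qquad
  \|Zb_e\|_T^2=r_e\,\st(e)\quad(e\in E).
\end{equation}
These hold because $L_TZy=y$, because $T$ is a subgraph of $G$, and because
$Fb_e$ is the unit flow on the tree path joining the ends of $e$.

\begin{definition}[Completed Flow and Gap]
For a voltage vector $v$, let
\[
  f(v)=R^{-1}Bv+F(\chi-Lv)
  \qquad\text{and}\qquad
  \gap(v)=\|Z(\chi-Lv)\|_T^2 .
\]
\end{definition}

The flow $f(v)$ is feasible and $\|f(v)-R^{-1}Bv\|_R^2=\gap(v)$. So by
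Lemma~\ref{lem:duality} the gap is the sum of the two nonnegative errors that
we have to control:
\begin{equation}\label{eq:gap}
  \gap(v)=\big(\xi(f(v))-\xi(\fopt)\big)+\|v-\vopt\|_L^2 .
\end{equation}

\section{An Averaging SDD Solver}\label{sec:algorithm}

Appendix~\ref{app:reduction} reduces SDD systems to Laplacian systems of
connected graphs, so we consider only $Lv=\chi$.

\subsection{The Iteration}

Regard each edge $e$ as $k_e=\lceil2\,\st(e)\rceil$ parallel resistors of
resistance $k_er_e$. This leaves $L$ unchanged and produces $N=\sum_ek_e$
resistors, each of stretch at most $1/2$. A round computes a correction $x$ to
the current voltages. Each step injects a $1/N$ fraction of the residual
demand, subtracts the current that $x$ drives through one random resistor, and
adds the resulting tree voltages to $x$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
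\Input{$G=(V,E,r)$, a demand $\chi$, and $\eps\in(0,1/2]$}
\Output{a feasible flow $f$ and voltages $v$}
\BlankLine
$T:=$ the spanning tree of Theorem~\ref{thm:tree}\;
$k_e:=\lceil2\,\st(e)\rceil$ for $e\in E$,\quad $N:=\sum_ek_e$,\quad
$K:=25N$,\quad $v:=0$\;
\For{$j=1$ \KwTo $\lceil\log_4\eps^{-1}\rceil$}{
  $z:=Z(\chi-Lv)/N$,\quad $x_0:=0$\;
  \For{$t=0$ \KwTo $K-1$}{
    draw $e_t\in E$ independently, with $\Pr[e_t=e]=k_e/N$\;
    $\alpha_t:=b_{e_t}^\top x_t/(k_{e_t}r_{e_t})$\;
    $x_{t+1}:=x_t+z-\alpha_tZb_{e_t}$\;
  }
  $v:=v+\frac1K\sum_{t=0}^{K-1}x_t$\;
}
\Return{$f:=f(v)$ and $v$}\;
\caption{\solver}
\end{algorithm}

\subsection{Algorithm Guarantees}

\begin{theorem}[\solver]\label{thm:main}
For $\eps\in(0,1/2]$, \solver{} returns a flow $f$ with $B^\top f=\chi$ and
voltages $v$ such that
\[
  \E[\xi(f)]\le(1+\eps)\,\xi(\fopt)
  \qquad\text{and}\qquad
  \E\|v-L^\dagger\chi\|_L\le\sqrt\eps\,\|L^\dagger\chi\|_L .
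\]
It can be implemented in time $O(m\log^2n\log\log n\log\eps^{-1})$.
\end{theorem}

Section~\ref{sec:convergence} proves the error bounds, and
Sections~\ref{sec:ds} and~\ref{sec:time} prove the time bound. Arithmetic is
exact until Section~\ref{sec:stability}.

\section{Convergence Rate Analysis}\label{sec:convergence}

\begin{lemma}[One Round]\label{lem:round}
A round that starts at voltages $v$ ends at voltages $v'$ with
\[
  \E[\gap(v')]\le\tfrac14\|v-\vopt\|_L^2 .
\]
\end{lemma}

\begin{proof}
\emph{One step.} Put $M_ex=\frac{b_e^\top x}{k_er_e}Zb_e$. For fixed $x$ and a
random edge $e$, the last identity in~\eqref{eq:facts} and the bound
$k_e\ge2\,\st(e)$ give
\begin{equation}\label{eq:moments}
  \E[M_ex]=\frac{ZLx}{N},\qquad
  \E\|M_ex\|_T^2
  =\frac1N\sum_{e\in E}\frac{\st(e)}{k_e}\cdot\frac{(b_e^\top x)^2}{r_e}
  \le\frac{\|x\|_L^2}{2N}.
\end{equation}
Let $u=\vopt-v$ be the ideal correction, so that $z=ZLu/N=\E[M_eu]$, and let
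$y_t=x_t-u$. The step taken at time $t$ is
\[
  \Delta_t=x_{t+1}-x_t=(z-M_{e_t}u)-M_{e_t}y_t .
\]
Write $\E_t$ for expectation given $e_0,\dots,e_{t-1}$. We
apply~\eqref{eq:moments}, using $\|p+q\|^2\le2\|p\|^2+2\|q\|^2$ and the fact
that the variance of $M_{e_t}u$ is at most its second moment. This gives
\begin{equation}\label{eq:step}
  \E_t\Delta_t=-\frac{ZLy_t}{N},\qquad
  \E_t\|\Delta_t\|_T^2\le\frac{\|u\|_L^2+\|y_t\|_L^2}{N}.
\end{equation}

\emph{Summing the steps.} By~\eqref{eq:facts} we have
$\langle y_t,\E_t\Delta_t\rangle_T=-\|y_t\|_L^2/N$. The terms in $\|y_t\|_L^2$
therefore cancel in the estimate
\[
  \E_t\big[\|y_{t+1}\|_T^2+\|\Delta_t\|_T^2\big]
  =\|y_t\|_T^2+2\langle y_t,\E_t\Delta_t\rangle_T+2\,\E_t\|\Delta_t\|_T^2
  \le\|y_t\|_T^2+\frac2N\|u\|_L^2 .
\]
Take expectations and sum over $t<K=25N$. As $\|y_0\|_T=\|u\|_T\le\|u\|_L$, we
obtain
\begin{equation}\label{eq:sum}
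  \E\|y_K\|_T^2+\sum_{t<K}\E\|\Delta_t\|_T^2\le51\,\|u\|_L^2 .
\end{equation}

\emph{Averaging.} Let $S=\sum_{t<K}(\Delta_t-\E_t\Delta_t)$. Its summands are
martingale increments, so the cross terms in $\E\|S\|_T^2$ vanish and
$\E\|S\|_T^2\le\sum_{t<K}\E\|\Delta_t\|_T^2$. The average of
$y_0,\dots,y_{K-1}$ is $v'-\vopt$, and $\sum_{t<K}\Delta_t=x_K=u+y_K$.
Hence~\eqref{eq:step} gives
\[
  25\,Z(\chi-Lv')=\sum_{t<K}\E_t\Delta_t=u+y_K-S .
\]
Taking squared norms and using~\eqref{eq:sum},
\[
  625\,\E[\gap(v')]
  \le3\big(\|u\|_T^2+\E\|y_K\|_T^2+\E\|S\|_T^2\big)
  \le156\,\|u\|_L^2 .
\]
Since $156/625<1/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the error bounds in Theorem~\ref{thm:main}]
Let $v_j$ be the voltages after $j$ rounds, with $v_0=0$. By~\eqref{eq:gap},
$\|v_j-\vopt\|_L^2\le\gap(v_j)$. Lemma~\ref{lem:round} and induction then give
$\E[\gap(v_j)]\le4^{-j}\|\vopt\|_L^2$ for all $j\ge1$. So the output satisfies
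\[
  \E\big[\xi(f)-\xi(\fopt)\big]+\E\|v-\vopt\|_L^2
  =\E[\gap(v)]\le\eps\,\|\vopt\|_L^2=\eps\,\xi(\fopt).
\]
Both terms on the left are nonnegative. The first gives the bound on the flow,
and the second gives the bound on the voltages by Jensen's inequality.
\end{proof}

\section{Voltage Update Data Structure}\label{sec:ds}

A step may change every entry of $x_t$, but it reads only one voltage
difference. We can therefore store $x_t$ implicitly.

\begin{lemma}[Distance Sums]\label{lem:ds}
After $O(n\log n)$ preprocessing, one can maintain a vector $q\in\R^V$,
initially zero, under the following operations, each in time $O(\log n)$: add a
number to an entry $q(a)$; and return $\phi(a)=\sum_{p\in V}q(p)\,d(p,a)$.
\end{lemma}

\begin{proof}
We describe the structure for a subtree $X$ of $T$, writing $\phi_X$ for the sum
restricted to $p\in X$. Root $X$, and let $c$ be a deepest vertex with more
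than $|X|/2$ descendants, counting itself. The components $X_1,\dots,X_\ell$ of
$X-c$ have at most $|X|/2$ vertices each. Record the distance from $c$ to every
vertex of $X$ and the component of every vertex other than $c$, and build the
structure recursively on each $X_i$. The recursion has depth $O(\log n)$ and
takes $O(n)$ time per level.

For each $Y\in\{X,X_1,\dots,X_\ell\}$ store $\mu_Y=\sum_{p\in Y}q(p)$ and
$\nu_Y=\sum_{p\in Y}q(p)\,d(p,c)$. An update changes at most four of these
numbers and recurses into at most one $X_i$. For queries, $\phi_X(c)=\nu_X$. If
$a\in X_i$, then every path from $a$ to $X\setminus X_i$ passes through $c$, so
\[
  \phi_X(a)=(\nu_X-\nu_{X_i})+(\mu_X-\mu_{X_i})\,d(c,a)+\phi_{X_i}(a).
  \qedhere
\]
\end{proof}

When $q$ is a demand, two queries give any difference of its tree voltages:
\begin{equation}\label{eq:query}
  (Zq)(a)-(Zq)(b)=\tfrac12\big(\phi(b)-\phi(a)\big).
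\end{equation}
Indeed, for a tree edge $e=(a,b)$ the difference $d(p,b)-d(p,a)$ is $r_e$ when
$p\in V_e$ and $-r_e$ otherwise. The right side is then
$\frac12r_e\big(q(V_e)-q(V\setminus V_e)\big)=r_e\,q(V_e)$, in agreement
with~\eqref{eq:Z}. The general case follows by summing along a tree path.

\section{Running-Time Analysis}\label{sec:time}

\begin{proof}[Proof of the time bound in Theorem~\ref{thm:main}]
With $q=\mathbf 1_a$ a query at $b$ returns $d(a,b)$, so all stretches can be
found in time $O(m\log n)$. We make a list that contains each edge $e$ exactly
$k_e$ times, and draw $e_t$ by choosing a uniformly random position. The list
has length $N$, where $m\le N\le m+2\,\st(T)$.

At the start of a round we compute $z$ in time $O(m)$ and reinitialize the data
structure. During the round it holds the demand
$q_t=\sum_{i<t}\alpha_ib_{e_i}$, so that $x_t=tz-Zq_t$. By~\eqref{eq:query}, a
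step needs two queries to find $\alpha_t$ and two updates to form $q_{t+1}$. At
the end of the round we evaluate
\[
  \sum_{t<K}x_t=\binom K2z-Z\sum_{t<K}(K-1-t)\,\alpha_tb_{e_t}
\]
in time $O(K)$. Thus a round takes time $O(N\log n)$. The final flow takes time
$O(m)$. Given any spanning tree, the total is
$O\big((m+\st(T))\log n\log\eps^{-1}\big)$, and Theorem~\ref{thm:tree}
completes the proof.
\end{proof}

\section{Numerical Stability}\label{sec:stability}

We adopt the setting of~\cite[Section~8]{KOSZ13}. The resistances and the
entries of $\chi\ne0$ are integers of absolute value at most $U$, and we
analyze the arithmetic performed once the tree has been found.

\begin{theorem}[Finite Precision]
The guarantees of Theorem~\ref{thm:main}, including exact feasibility, can be
achieved with words of $O(\log(nU/\eps))$ bits.
\end{theorem}

\begin{proof}
Write $P$ for a bound of the form $(nU)^{O(1)}$, which may change from line to
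line. Only the inequality $k_e\ge2\,\st(e)$ was used in Lemma~\ref{lem:round},
so we may increase one $k_e$ until $N$ is a power of two. Sampling is then
exact, and $K\le P$. Cauchy--Schwarz along paths to the root gives
$\|x\|_\infty\le\sqrt{nU}\,\|x\|_T$ for every voltage vector $x$.

\emph{The modified algorithm.} Store all numbers as integer multiples of
$\delta$, a negative power of two. Round to the nearest multiple when forming
the currents $h\approx R^{-1}Bv$, the vector $z$, the numbers $\alpha_t$, and
the average. Use $\chi-B^\top h$ as the residual. Every other operation is
exact: it is an addition, a multiplication by an integer, or the halving
in~\eqref{eq:query}, whose result is a multiple of $\delta$ by~\eqref{eq:Z}. In
particular, the output $f=h+F(\chi-B^\top h)$ is exactly feasible. Finally, if a
round ends with $\|v\|_\infty>2(nU)^2$, reset $v$ to $0$.

A reset cannot increase the gap. We have
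$\|\vopt\|_T^2\le\gap(0)=\xi(F\chi)\le(nU)^3$, so a vector $v$ that is reset
satisfies
\[
  \sqrt{\gap(v)}\ge\|v\|_T-\|\vopt\|_T\ge(nU)^{3/2}\ge\sqrt{\gap(0)} .
\]

\emph{One round.} The map $I-M_e$ does not increase $\|\cdot\|_T$, because
by~\eqref{eq:facts}
\[
  \|x-M_ex\|_T^2
  =\|x\|_T^2-\frac{(b_e^\top x)^2}{k_er_e}\Big(2-\frac{\st(e)}{k_e}\Big).
\]
Compare a rounded round with an exact round that has the same starting point $v$
and the same samples. The rounded iterates satisfy
$\tilde x_{t+1}=(I-M_{e_t})\tilde x_t+z+\eta_t$, where $z$ is the exact vector
and $\|\eta_t\|_T\le P\delta$. Therefore $\|\tilde x_t-x_t\|_T\le tP\delta$ and
$\|\tilde x_t\|_T\le t(\|z\|_T+P\delta)$. Since $\|v\|_\infty\le P$, the second
bound shows that every stored number has absolute value at most $P$. The first
shows that the two outcomes satisfy $\|\tilde v'-v'\|_\infty\le P\delta$ before
any reset. Hence $\gap(\tilde v')\le2\gap(v')+P\delta^2$, and
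Lemma~\ref{lem:round} gives
\[
  \E[\gap(\tilde v')]\le\tfrac12\|v-\vopt\|_L^2+P\delta^2 .
\]

\emph{All rounds.} After $\lceil\log_2(4/\eps)\rceil$ rounds we have
$\E[\gap(v)]\le\frac\eps4\xi(\fopt)+P\delta^2$. Also
$\|f-f(v)\|_R\le P\delta$, so
\[
  \E\|f-R^{-1}Bv\|_R^2\le\tfrac\eps2\,\xi(\fopt)+P\delta^2 .
\]
A flow meeting a nonzero integer demand has $\ell_1$ norm at least $1$, and all
$r_e\ge1$, so $\xi(\fopt)\ge1/m$. We can thus choose $\delta\ge\eps/P$ for which
the right side is at most $\eps\,\xi(\fopt)$. Lemma~\ref{lem:duality} then
gives both error bounds, and each number occupies
$O(\log(P/\delta))=O(\log(nU/\eps))$ bits.
\end{proof}

\appendix
\section{Reducing SDD Systems to Laplacian Systems}\label{app:reduction}

For completeness we verify Gremban's reduction~\cite{Gre96}, in the form given
in~\cite[Appendix~A]{KOSZ13}. Let $A$ be SDD with $m$ nonzero entries, and
suppose that $Ax^*=b$. Define a nonnegative symmetric matrix $Q$ by
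\[
  Q_{ij}=\max(A_{ij},0)\quad(i\ne j),\qquad
  Q_{ii}=\tfrac12\Big(A_{ii}-\sum_{j\ne i}|A_{ij}|\Big).
\]
Both $A-2Q$ and
\[
  L=\begin{pmatrix}A-Q&-Q\\-Q&A-Q\end{pmatrix}
\]
have nonpositive off-diagonal entries and zero row sums, so both are
Laplacians. The matrix $L$ has $O(m)$ nonzero entries and satisfies
$L(x^*,-x^*)=(b,-b)$. Expanding its quadratic form gives
\begin{equation}\label{eq:double}
  \|(p,q)\|_L^2=\tfrac12\|p-q\|_A^2+\tfrac12\|p+q\|_{A-2Q}^2 .
\end{equation}
Since $(b,-b)$ lies in the range of $L$, it sums to zero on every connected
component. Apply Theorem~\ref{thm:main} with accuracy $\eps^2$ to each
component, and let $(v_1,v_2)$ be the combined voltages. The bounds on the
expected squared error from Section~\ref{sec:convergence} add over components.
For $x=(v_1-v_2)/2$, two applications of~\eqref{eq:double} now give
\[
  2\,\E\|x-x^*\|_A^2
  \le\E\|(v_1,v_2)-(x^*,-x^*)\|_L^2
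  \le\eps^2\|(x^*,-x^*)\|_L^2
  =2\eps^2\|x^*\|_A^2 .
\]
Thus $\E\|x-x^*\|_A\le\eps\|x^*\|_A$, and $x$ is computed in
time~\eqref{eq:time}.

\end{document}
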